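\documentclass[twocolumn,aps,floatfix]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\eref}[1]{Eq.~(\ref{#1})}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{Exact ordering thresholds for attractive active particles with arbitrary propulsion dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when $N$ active Brownian particles with arbitrary, unequal propulsion strengths are held together by a truncated harmonic attraction. For dilute systems with at least critical damping, we find the critical coupling in closed form, for every $N$ and every nonzero rotational diffusivity. Above it, any initial state evolves almost surely into a single cluster that never breaks. Below it, the assembly breaks up again and again. In the mean-field limit of infinite persistence we also obtain the exact boundary of the concentric-ring phase for a general distribution of propulsion strengths. This boundary was previously known for two species, under an assumption on how the rings interact. We remove that assumption and prove stability against all deformation modes in the binary case. The two thresholds differ: part of the known two-ring phase is only metastable at finite $N$, and we give an explicit condition for its lifetime to be exponentially large in $N$.
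\end{abstract}

\maketitle

Self-propelled particles organize in ways that have no counterpart in equilibrium~\cite{bechinger,cates}. Attraction alone, without any aligning torque, can make them flock~\cite{caprini} or bind them into nonequilibrium states, some of which are exactly solvable in one dimension~\cite{ledoussal,touzo}. When the attraction has a finite range, however, propulsion can also pull an assembly apart. Any theory of order in such a system must therefore say when the particles stay together.

The answer depends on how the propulsion strengths are distributed. Unequal strengths produce an effective repulsion between attracting particles~\cite{sarkar}. Dutta and Basu~\cite{DB} found that a binary mixture with truncated harmonic attraction has a disordered phase, a phase with one ring (O-I), and a phase with two concentric rings (O-II). They computed the boundaries for $N\to\infty$ and frozen orientations, using a ring ansatz in which one species sees either all or none of the other, together with a radial stability test. They left broader polydispersity open. Their subsequent work~\cite{DB2} describes ring fluctuations at finite persistence, but for identical particles with an untruncated attraction, which cannot unbind.

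Related questions arise in the Hegselmann--Krause model of opinion dynamics~\cite{HK}. There, the critical amplitude of a bounded noise is known for \emph{all} agents to remain within range of each other~\cite{SCH,SCYC,CSDH}. Control theory provides sufficient conditions for a disturbed network to stay connected~\cite{boskos}. Neither gives the threshold for a polydisperse cluster, whose fast members can lose sight of each other and still be held by the slow ones.

In this Letter, we find this threshold exactly, for any list of propulsion strengths and for the full stochastic dynamics at finite $N$. We then solve the ring problem of Ref.~\cite{DB} for a general distribution of strengths. Comparing the two results separates permanent from metastable order.

We use the model of Ref.~\cite{DB}. On an $L\times L$ torus, $N\ge2$ particles obey
\begin{align}
m\ddot{\bm r}_i+\gamma\dot{\bm r}_i=a_i\hat{\bm n}_i-\sum_{j\ne i}\nabla_iV(|\bm r_i-\bm r_j|),
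\end{align}
with $V(r)=\frac k2\min(r^2,r_0^2)$. The unit vectors $\hat{\bm n}_i$ perform independent rotational diffusions with coefficient $D_R>0$. The strengths $0<a_1\le\dots\le a_N$ are arbitrary. We measure lengths in units of $r_0$ and times in units of $\gamma/(Nk)$, and define
\begin{align}
K=Nkr_0,\quad u_i=\frac{a_i}{K},\quad \epsilon=\frac{mNk}{\gamma^2},\quad D=\frac{\gamma D_R}{Nk}.
\end{align}
With $\bm w_i=u_i\hat{\bm n}_i$, the scaled positions satisfy
\begin{align}
\epsilon\ddot{\bm x}_i+\dot{\bm x}_i=\bm w_i-\frac1N\sum_jA_{ij}(\bm x_i-\bm x_j).\label{eq:eom}
\end{align}
Here $A_{ij}=A_{ji}$ equals $1$ at distances below $1$ and $0$ at distances above $1$. At the cutoff we allow any value in $[0,1]$, and our results hold for every nonanticipating solution.

We call two particles linked if their distance is at most $1$, and the system \emph{connected} if the links join all $N$ particles. We assume at least critical damping and a dilute system,
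\begin{align}
0\le\epsilon\le1/4,\qquad L>2Nr_0.\label{eq:assume}
\end{align}
The harmonic simulations in Fig.~2 of Ref.~\cite{DB} have $\epsilon\simeq0.025$. We state the results first and derive them afterwards.

The main result is that the critical coupling is
\begin{align}
\boxed{\;\Lambda=\min_{1\le q<N}\ \frac1q\sum_{j=1}^{N-1}\big[a_N+\max(a_j,a_q)\big].\;}\label{eq:Lambda}
\end{align}
Precisely, for every initial state the following hold with probability one.

(i) If $K>\Lambda$, the system is connected at all times after some finite time. Moreover, if $q$ attains the minimum in \eref{eq:Lambda}, each of the $q$ slowest particles eventually stays linked to every other particle. We call these $q$ particles the core.

(ii) If $K<\Lambda$, the system is disconnected at arbitrarily late times.

The threshold depends on neither $D_R$ nor $m$, and it is the same for run-and-tumble particles. The term $q=N-1$ equals $a_{N-1}+a_N$. It is the condition for all pairs to stay in range, and is the counterpart of the criteria of Refs.~\cite{SCH,SCYC}. The other terms describe a slow core that holds a fast halo, in which links may keep breaking and forming. They can lower the threshold by a factor approaching two.

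The bound state carries the spatial and orientational order found in Ref.~\cite{DB}. Let $\bm\ell_i$ be the position of particle $i$ relative to the center of mass. At long times every core particle satisfies [see Appendix~\ref{ap:conseq}]
\begin{align}
\la|\bm\ell_i-u_i\hat{\bm n}_i|^2\ra^{1/2}\le u_i\sqrt{2(D+\epsilon D^2)}+\frac{u_N}{\sqrt N}.\label{eq:order}
\end{align}
For small $D$ and large $N$, it therefore lies on a ring of physical radius $a_i/(Nk)$ and points outward.

Equation~\eqref{eq:Lambda} also describes partial order if, as in Ref.~\cite{DB}, encounters with free particles are neglected. An isolated group of $M$ particles is above threshold when its own $\Lambda$ is less than $Mkr_0$. Since $\Lambda$ is nondecreasing in each strength, the largest such group has
\begin{align}
M_*=\max\{M:\Lambda(a_1,\dots,a_M)<Mkr_0\}\label{eq:Mstar}
\end{align}
members. Some group is above threshold if and only if
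\begin{align}
\min_{2\le M\le N}\frac{a_{M-1}+a_M}{M}<kr_0.\label{eq:onset}
\end{align}

The shape of the distribution then decides the order of the transition. Take $a_j=a_+(j/N)^{1/\nu}$ and $N\to\infty$. For $\nu\ge1$, the bound fraction jumps from $0$ to $1$ at $K=2a_+$. For $0<\nu<1$ it grows continuously,
\begin{align}
\frac{M_*}{N}\to\min\bigg[1,\Big(\frac{K}{c_\nu a_+}\Big)^{\nu/(1-\nu)}\bigg],\label{eq:power}
\end{align}
where $c_\nu=\nu^{-1}[\nu(2\nu+1)]^{1/(1+\nu)}$ for $\nu\le1/2$ and $c_\nu=2$ otherwise.

Below $\Lambda$ a large cluster can still survive for a long time, because breaking it may require many particles to align by chance. Call a state \emph{collapsed} if all particles are at rest at one point. Start from such a state with independent uniform orientations, and suppose that for some $q$
\begin{align}
\Delta\equiv\frac qN(1-u_q)-u_N>0.\label{eq:Delta}
\end{align}
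Then, for every $D$,
\begin{align}
\mathrm{Prob}[\text{disconnection by time }T]\le\frac{16T}{\Delta}e^{-N\Delta^2/16}.\label{eq:life}
\end{align}

The limit $N\to\infty$ thus has a threshold of its own. We compute it in the same description as Ref.~\cite{DB}, namely mean-field forces and frozen, uniformly distributed orientations. Let the strengths have any distribution $P$ with compact support in $(0,\infty)$. A uniform ring of unit weight and radius $s$ pulls a particle at radius $r$ inward with the force
\begin{align}
f(r,s)=\int_0^{\vartheta}\frac{d\varphi}{\pi}(r-s\cos\varphi)=\frac{r\vartheta-s\sin\vartheta}{\pi},\label{eq:f}
\end{align}
where $\cos\vartheta=(r^2+s^2-1)/(2rs)$. We set $\vartheta=\pi$ if $r+s\le1$, and $\vartheta=0$ if $|r-s|\ge1$. A \emph{ring state} places each particle at $R(a)\hat{\bm n}$, with $R$ positive and nondecreasing, such that
\begin{align}
F_R(a)\equiv\int dP(a')\,f\big(R(a),R(a')\big)=\frac aK.\label{eq:balance}
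\end{align}
Nothing is assumed about which rings see each other.

Ring states exist for $K>\Sigma$ and do not exist for $K<\Sigma$, where [see Appendix~\ref{ap:rings}]
\begin{align}
\Sigma=\inf_{0<R\le1}\ \sup_a\ \frac{a}{F_R(a)}.\label{eq:Sigma}
\end{align}
The infimum runs over trial profiles with $F_R>0$. The criterion is constructive. Starting from $R(a)=a/K$, iterate
\begin{align}
R\mapsto\cT[R]=R+\frac aK-F_R.\label{eq:iter}
\end{align}
A ring state exists if and only if no iterate exceeds $1$. In that case the iterates increase to the smallest ring state $R_*$, and the circularly symmetric motion from a collapsed state converges to $R_*$. The curvature order parameters of Ref.~\cite{DB} are then $\kappa(a)=1/[r_0R_*(a)]$. Otherwise, on the plane, this motion carries the fastest ring to infinity.

Rings that see each other only partly cannot be ignored beyond two species. For example, take fractions $(0.8,0.1,0.1)$ with $u=(0.1,0.6,0.7)$. The trial radii $(0.1,0.9,0.9)$ give $F_R\ge u$, so $R_*$ exists and its two outer radii lie in $[0.6,0.9]$. Each of these rings sees only an arc of the other.

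We now compare the thresholds for a binary mixture. Here subscripts label species, with $N_1$ slow and $N_2$ fast particles. Equation~\eqref{eq:Lambda} becomes
\begin{align}
\Lambda=\min\Big[2a_2,\ a_1+a_2+2a_2\frac{N_2-1}{N_1}\Big].
\end{align}
We use the variables $\mu=N_1/N_2$ and $\phi_\alpha=a_\alpha/(kr_0N_\alpha)$ of Ref.~\cite{DB}, and set $\rho=1-\mu\phi_1/(1+\mu)$. Full order requires $\rho\ge1/2$. At large $N$, the mixture is permanently bound for $\phi_2<(1+\mu)/2$. For $\phi_2>(1+\mu)/2$ we obtain three nested conditions,
\begin{align}
\text{permanent binding:}\quad&\phi_2<\frac{\mu+1}{\mu+2}\,\mu\rho,\label{eq:b1}\\
\text{bound \eqref{eq:life} applies:}\quad&\phi_2<\mu\rho,\label{eq:b2}\\
\text{two rings exist:}\quad&\phi_2\le\mu\rho+f(\rho,\rho).\label{eq:b3}
\end{align}

Condition \eqref{eq:b3} is the O-II boundary in Eq.~(23) of Ref.~\cite{DB}. Appendix~\ref{ap:binary} adds two facts about it. Partly visible rings do not enlarge the phase, and throughout its interior $R_*$ is linearly stable against every deformation.

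Conditions \eqref{eq:b1} and \eqref{eq:b2} divide this phase further. For $\mu=2$ and $\phi_1=0.15$, binding is permanent only up to $\phi_2=1.5$. The lifetime is exponentially long at least up to $\phi_2=1.8$, and the rings exist up to $\phi_2\simeq1.87$. For any $\mu\le2$, every point of O-II with $\phi_2>(1+\mu)/2$ falls under (ii) at large finite $N$.

We next explain where \eref{eq:Lambda} comes from. While the system is connected, its diameter is at most $N-1$, so by \eref{eq:assume} it can be treated as lying in the plane. Write $\cL=\epsilon\partial_t^2+\partial_t+1$. Equation~\eqref{eq:eom} gives
\begin{align}
\cL(\bm x_i-\bm x_j)&=\bm w_i-\bm w_j+\bm b_i-\bm b_j,\label{eq:pair}\\
\bm b_i&=\frac1N\sum_l(1-A_{il})(\bm x_i-\bm x_l),\nonumber
\end{align}
where $\bm b_i$ accounts for the missing links of particle $i$. For $\epsilon\le1/4$, $\cL=(1+\tau_1\partial_t)(1+\tau_2\partial_t)$ with $\tau_{1,2}\ge0$. Its Green function $G$ is therefore a probability density, and $g(t)=\int_0^tG$ increases to $1$ without reaching it. In particular, the response to a force never exceeds the supremum of that force.

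Fix $q$, let $H=\{q+1,\dots,N\}$ be the halo, and put $h=1-q/N$. The useful variables are
\begin{align}
\bm Z_i=\frac1N\sum_{j\in H}(\bm x_i-\bm x_j),\qquad Z=\max_{i\in H}|\bm Z_i|.
\end{align}
Let $t_1$ be the first time at which a pair containing a core particle reaches distance $1$. Before $t_1$, $\bm b_i=0$ in the core, and $\sum_{i\in H}\bm b_i=0$. Given a unit vector $\bm e$, choose $l\in H$ to maximize $\bm e\cdot\bm x_l$. For $i\in H$,
\begin{align}
\bm e\cdot\bm b_i\le\frac1N\sum_{j\in H}(1-A_{ij})\,\bm e\cdot(\bm x_l-\bm x_j)\le\bm e\cdot\bm Z_l.
\end{align}
Hence $|\bm b_i|\le Z$, whichever halo links are missing. Summing \eref{eq:pair} over $j\in H$ gives
\begin{align}
\cL\bm Z_i=\frac1N\sum_{j\in H}(\bm w_i-\bm w_j)+h\,\bm b_i.\label{eq:Z}
\end{align}
The first term has norm at most $N^{-1}\sum_{j\in H,j\ne i}(u_i+u_j)$. This is largest for $i=N$, where it equals $W=N^{-1}\sum_{q<j<N}(u_N+u_j)$.

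Suppose the initial state is so close to a collapsed one that the homogeneous solutions of Eqs.~\eqref{eq:pair} and \eqref{eq:Z} stay below $\eta$ in norm. Taking suprema over $[0,t_1)$ gives $\sup Z\le\eta+W+h\sup Z$, so $\sup Z\le N(\eta+W)/q$. For $j\le q$ and any $i$, \eref{eq:pair} now yields
\begin{align}
|\bm x_i-\bm x_j|&\le\lambda_q+\eta(1+N/q),\label{eq:trap}\\
\lambda_q&\equiv u_q+u_N+\frac1q\sum_{q<j<N}(u_N+u_j).\nonumber
\end{align}
The quantity $K\lambda_q$ is the $q$-th term of \eref{eq:Lambda}. If $\lambda_q<1$ and $\eta$ is small, then $t_1=\infty$ for every history of the orientations. Appendix~\ref{ap:collapse} shows that the system almost surely comes arbitrarily close to a collapsed state. This proves (i).

The estimate is sharp because one history saturates it: the fastest particle pulls in one direction and all the others pull in the opposite one. Its links then fail in order of decreasing length, much like the threads of Daniels' fiber bundle~\cite{daniels}. For $K<\Lambda$, no set of surviving links carries the load. Appendix~\ref{ap:break} turns this into a proof of (ii).

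The method extends to other interactions. Let $V$ be continuous, constant beyond $r_0$, and continuously differentiable below $r_0$. Suppose $V'(r)/r\ge0$ is nonincreasing, with a finite limit $k>0$ at $r=0$. A truncated Lennard-Jones well with its minimum shifted to the origin is an example. Under \eref{eq:assume}, and with $f_*=\sup V'$, the system almost surely becomes permanently connected if
\begin{align}
Nf_*>a_N+a_{N-1},\label{eq:gen1}
\end{align}
and is almost surely disconnected at arbitrarily late times if
\begin{align}
Nf_*<a_N+\frac1{N-1}\sum_{j<N}a_j\label{eq:gen2}
\end{align}
[see Appendix~\ref{ap:conseq}]. These bounds always lie within a factor of two of each other. For identical particles they coincide, and the exact threshold is $Nf_*=2a$ for the whole class of potentials.

In summary, we have found the exact binding threshold of a finite, arbitrarily polydisperse active assembly, and the exact mean-field boundary of its ring phase. Several questions remain. We have not treated $K=\Lambda$, weaker damping, translational noise, or collisions of free particles with a partial cluster. Stability of $R_*$ against noncircular deformations is proved only for two species. The lifetime in the strip between Eqs.~\eqref{eq:b2} and \eqref{eq:b3}, which may depend strongly on $D_R$, is also unknown.

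\appendix

\section{Approach to the collapsed state}\label{ap:collapse}

In this appendix we treat the noise as a control. This idea goes back to Stroock and Varadhan~\cite{SV} and was applied to opinion dynamics in Refs.~\cite{SCH,CSDH}. A state $z$ consists of the positions and, if $\epsilon>0$, the velocities. The forces are bounded, hence so are the velocities. The set $\Omega$ of limit points of $z(t)$ as $t\to\infty$ is therefore nonempty and compact. We prove that, almost surely, it has two properties.

(P1) For every $z\in\Omega$, every $T>0$, and all constant vectors with $|\bm w_i|\le u_i$, \eref{eq:eom} has a solution on $[0,T]$ with these forces that starts at $z$ and stays in $\Omega$.

(P2) $\Omega$ contains a collapsed state.

For (P1), fix $\bm w$, $T$ and $\eta>0$. After any stopping time $\tau$, the event
\begin{align}
\max_i\sup_{t\le T}\Big|\int_0^t\big[u_i\hat{\bm n}_i(\tau+s)-\bm w_i\big]ds\Big|<\eta\label{eq:event}
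\end{align}
has conditional probability bounded below by a positive constant. Indeed, $\bm w_i/u_i$ is a convex combination of two opposite unit vectors. A piecewise linear angle path that alternates quickly between them satisfies \eref{eq:event} with $\eta/2$. Its slope can be bounded uniformly in the initial angle. By the Cameron--Martin formula, a Brownian angle stays in a thin tube around such a path with uniformly positive probability. For run-and-tumble particles, one prescribes the tumbling times and angles approximately instead.

Take a closed ball $U$ of states, and let $\tau_{p+1}$ be the first visit to $U$ at or after $\tau_p+T$. L\'evy's form of the Borel--Cantelli lemma~\cite{williams} states that adapted events almost surely occur infinitely often when their conditional probabilities have a divergent sum. So if $U$ is visited at arbitrarily late times, \eref{eq:event} follows infinitely many visits. Almost surely, this holds simultaneously for a countable base of balls and all rational $\bm w,T,\eta$.

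For any $z\in\Omega$ we can therefore choose $t_p\to\infty$ such that $z(t_p)\to z$ and the integrated active forces after $t_p$ converge uniformly to $\bm w_it$. By the Arzel\`a--Ascoli theorem, the paths $z(t_p+\cdot)$ converge uniformly along a subsequence. Along a further subsequence the $A_{ij}$ converge weakly. Their limits lie in $[0,1]$, and equal $1$ or $0$ wherever the limiting distance is below or above $1$. Passing to the limit in the integrated form of \eref{eq:eom} proves (P1).

For (P2), let $d_{ij}$ be the distance on the torus and $\delta=\min(u_1,1)$. Define
\begin{align}
\cE&=\frac\epsilon2\sum_i|\dot{\bm x}_i|^2+\frac1{2N}\sum_{i<j}\min(d_{ij}^2,1),\\
\Phi&=\delta\sum_{j\ge2}3^{-j}\sqrt{1+d_{1j}^2}.
\end{align}
Let $z$ minimize $\cE+\Phi$ on $\Omega$. Represent each particle by an image nearest to particle $1$, and let $\tilde\Phi$ be $\Phi$ evaluated with the planar distances of these images. Then $\tilde\Phi\ge\Phi$, with equality at $z$, and $\tilde\Phi$ has bounded second derivatives.

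Apply (P1) with $\bm w_i=-\nabla_i\tilde\Phi(z)$, which satisfies $|\bm w_i|\le\delta/6$. Write $\bm X(t)$ for the vector of all displacements. Since $\dot d_{ij}=0$ at almost every time when $d_{ij}=1$, the usual energy balance holds, and
\begin{align}
\cE(t)-\cE(0)&=\bm w\cdot\bm X-\int_0^t|\dot{\bm X}|^2ds,\\
\Phi(t)-\Phi(0)&\le-\bm w\cdot\bm X+C|\bm X|^2.
\end{align}
Because $|\bm X|^2\le t\int_0^t|\dot{\bm X}|^2ds$, minimality forces $\dot{\bm X}=0$ for $t<1/C$. Thus $z$ is at rest and
\begin{align}
\bm w_i=\frac1N\sum_jA_{ij}(\bm x_i-\bm x_j).\label{eq:static}
\end{align}

Suppose a connected component does not contain particle $1$. By \eref{eq:static}, the $\bm w_j$ sum to zero over it. But its members have $d_{1j}>1$, so $\delta3^{-j}/\sqrt2<|\bm w_j|<\delta3^{-j}$. The force with the lowest index then exceeds all the others combined, a contradiction.

Hence $z$ is connected. By \eref{eq:assume}, the chosen images then realize every link. Multiplying \eref{eq:static} by $\bm x_i$ and summing gives
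\begin{align}
-\delta\sum_{j\ge2}\frac{3^{-j}d_{1j}^2}{\sqrt{1+d_{1j}^2}}=\frac1N\sum_{i<j}A_{ij}d_{ij}^2\ge0.
\end{align}
All $d_{1j}$ vanish, which proves (P2).

\section{Breakup below the threshold $\Lambda$}\label{ap:break}

Let $\lambda=\min_q\lambda_q>1$, and suppose the system is connected at all late times. Connectedness is a closed condition, so every state in $\Omega$ is connected. Lower the $u_j$ slightly, so that they are strictly increasing and still $\lambda>1$. By (P1) and (P2), for every $T$ there is a solution that starts collapsed, stays connected on $[0,T]$, and is driven by
\begin{align}
\bm w_N=u_N\bm e,\qquad\bm w_j=-u_j\bm e\quad(j<N).\label{eq:pull}
\end{align}
The components perpendicular to $\bm e$ obey a homogeneous linear system with zero initial data, and so vanish. We write $x_i,w_i,b_i$ for the components along $\bm e$.

The function equal to $0$ for $|y|<1$ and to $y$ for $|y|>1$ is nondecreasing. Comparing term by term, $x_i>x_j$ therefore implies $b_i\ge b_j$, for any choice of $A$ at the cutoff. It follows that
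\begin{align}
x_i-x_j\ge g(t)(w_i-w_j)\quad\text{if }w_i>w_j.\label{eq:sorted}
\end{align}
Indeed, this holds with equality at short times, when all $b_i=0$. By \eref{eq:pair} and $G\ge0$, it persists while $x_i>x_j$, and it prevents the two particles from meeting.

The distances $d_j=x_N-x_j$ are thus positive and increase with $j<N$. Let $q=q(t)$ be the largest such index with $d_q\le1$, which exists by connectedness. Equation~\eqref{eq:sorted} gives $d_j\le1-g\,(u_q-u_j)$ for $j\le q$. The position $\ell_N$ of the fastest particle relative to the center of mass then satisfies
\begin{align}
N(\epsilon\ddot\ell_N+\dot\ell_N)&=\sum_{j<N}(u_N+u_j)-\sum_{j<N}A_{Nj}d_j\label{eq:load}\\
&\ge q(\lambda_q-1)-(1-g)\sum_{j\le q}(u_q-u_j)\nonumber\\
&\ge\lambda-1-(1-g)Nu_N.\nonumber
\end{align}
Since $g\to1$, $\ell_N$ grows at least linearly. For large $T$ it exceeds $N-1$, which is impossible in a connected state. This proves (ii).

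\section{Computation of the order, lifetime and bound fraction}\label{ap:conseq}

We begin with \eref{eq:order}. Once the cluster is permanently bound, a core particle obeys $\cL\bm\ell_i=\bm w_i-\bar{\bm w}$, where $\bar{\bm w}=N^{-1}\sum_j\bm w_j$. This is the reduction to a trapped particle used in Ref.~\cite{DB2} for the untruncated potential. Up to a decaying transient, $\bm\ell_i=G*(\bm w_i-\bar{\bm w})$, with $*$ denoting convolution in time. We have $|G*\hat{\bm n}|\le1$ and
\begin{align}
\la\hat{\bm n}\cdot G*\hat{\bm n}\ra=\int_0^\infty G(t)e^{-Dt}dt=\frac1{1+D+\epsilon D^2}.
\end{align}
Hence $\la|G*\hat{\bm n}-\hat{\bm n}|^2\ra\le2(D+\epsilon D^2)$. Independence gives $\la|G*\bar{\bm w}|^2\ra\le u_N^2/N$, and \eref{eq:order} follows from the triangle inequality.

For the lifetime, put $\bm S=N^{-1}\sum_{j\in H}G*\bm w_j$. From a collapsed start, \eref{eq:Z} gives $\bm Z_i=h\,G*(\bm w_i+\bm b_i)-\bm S$ up to time $t_1$. Thus $\sup Z\le(N/q)(hu_N+\sup|\bm S|)$, and every pair containing a core particle satisfies
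\begin{align}
|\bm x_i-\bm x_j|\le u_q+\frac Nq\big(u_N+\sup|\bm S|\big).
\end{align}
So $t_1\le T$ requires $|\bm S|\ge\Delta$ somewhere in $[0,T]$.

Since $u_N<1$, we have $|\epsilon\ddot{\bm S}+\dot{\bm S}|\le2$ and hence $|\dot{\bm S}|\le2$. Some Cartesian component of $\bm S$ must then reach $\Delta/\sqrt8$ in modulus at a positive multiple of $\Delta/4$ in $[0,T]$. There are at most $4T/\Delta$ such times. Hoeffding's inequality~\cite{hoeffding} states that a sum of at most $N$ independent centered variables in $[-1,1]$ reaches $Ny$ in modulus with probability at most $2e^{-Ny^2/2}$. A union bound gives \eref{eq:life}.

Next, \eref{eq:onset} is sufficient by the term $q=M-1$ of \eref{eq:Lambda}. Conversely, suppose some group of $M$ particles is above threshold. Then so is the group of the $M$ slowest, say with core size $q$. This implies $(M-1)(a_M+a_q)<qMkr_0$. Since $qM\le(q+1)(M-1)$, we get $a_q+a_{q+1}<(q+1)kr_0$, which is \eref{eq:onset}.

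For $a_j=a_+(j/N)^{1/\nu}$, the sum in \eref{eq:Lambda} is a Riemann sum. With $y=a_q/a_M$ and $M\to\infty$,
\begin{align}
\frac{\Lambda(a_1,\dots,a_M)}{a_M}\to\min_{0<y\le1}\frac{2\nu+1+y^{\nu+1}}{(\nu+1)y^\nu}=c_\nu.
\end{align}
The minimum lies at $y^{\nu+1}=\min[1,\nu(2\nu+1)]$. A fraction $\chi=M/N$ is above threshold when $c_\nu a_+\chi^{1/\nu}<K\chi$. This gives \eref{eq:power}, and the jump for $\nu\ge1$.

Finally, a general potential gives \eref{eq:eom} with $A_{ij}=A(d_{ij})$, where $A(d)=V'(r_0d)/(kr_0d)\in[0,1]$ is nonincreasing. Appendix~\ref{ap:collapse} applies with the corresponding potential energy in $\cE$. Under \eref{eq:gen1}, choose $d<1$ with $dA(d)>u_N+u_{N-1}$.

Let $X_\pm$ be the largest and smallest values of $\bm e\cdot\bm x_l$, and $\bar X$ their mean over all $l$. While the diameter $Y$ is below $d$,
\begin{align}
\bm e\cdot\bm b_i&\le[1-A(d)](X_+-\bar X),\nonumber\\
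-\bm e\cdot\bm b_j&\le[1-A(d)](\bar X-X_-).
\end{align}
Thus $|\bm b_i-\bm b_j|\le[1-A(d)]Y$. Equation~\eqref{eq:pair} then gives $A(d)\sup Y\le u_N+u_{N-1}+\eta$, so $Y$ never reaches $d$ when $\eta$ is small.

Under \eref{eq:gen2}, apply the forces \eqref{eq:pull}. Each term $A_{Nj}d_j$ is at most $f_*/(kr_0)$, so the first line of \eref{eq:load} is bounded below by a positive constant. The contradiction of Appendix~\ref{ap:break} follows.

\section{Computation of the ring boundary $\Sigma$}\label{ap:rings}

We use the classical method of monotone iteration~\cite{amann}. Label rings by $u=a/K$, with extreme values $u_\pm$. Define
\begin{align}
J(r,s)=r-f(r,s)=\frac{r(\pi-\vartheta)+s\sin\vartheta}{\pi}\ge0,
\end{align}
which is continuous for $r,s>0$. Then $\cT[R](u)=u+\int dP(u')J(R(u),R(u'))$. Ring states are the nondecreasing fixed points of $\cT$, and they satisfy $R\ge u$. For $0<\vartheta<\pi$, differentiation gives
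\begin{align}
\pi\,\partial_rJ&=\pi-\vartheta+\frac{c_r^2}{rs\sin\vartheta},\label{eq:Jr}\\
\pi\,\partial_sJ&=\sin\vartheta+\frac{c_rc_s}{rs\sin\vartheta},
\end{align}
where $c_r=r-s\cos\vartheta=(1+r^2-s^2)/(2r)$, and $c_s$ is the same with $r\leftrightarrow s$. So $J$ is always nondecreasing in $r$. For $r,s\le1$ it is also nondecreasing in $s$, because $c_r,c_s>0$. Hence $\cT$ preserves order among profiles with values in $(0,1]$.

Call such a profile a barrier if $\cT[R]\le R$, that is, if $F_R\ge u$. Three statements are equivalent: (a) a ring state exists; (b) a barrier exists; (c) the iterates \eqref{eq:iter} never exceed $1$.

For (a)$\Rightarrow$(b), a ring state with $R(u_+)\le1$ is itself a barrier. For $r\ge1$ we have $\vartheta\le\pi/2$, and the integrand in \eref{eq:f} is at most $1$, so
\begin{align}
f(r,s)\le1/2\quad\text{for }r\ge1.\label{eq:half}
\end{align}
A ring state with $R(u_+)>1$ thus has $u_+\le1/2$. In that case $R=u$ is a barrier, and is also the smallest ring state.

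For (b)$\Rightarrow$(c), any barrier satisfies $R\ge u$, and by induction it lies above all the iterates. For (c)$\Rightarrow$(a), the iterates increase, and each is nondecreasing in $u$. By dominated convergence their limit $R_*$ is a ring state. It lies below every barrier, and hence below every ring state. The equivalence of (a) and (b) is \eref{eq:Sigma}.

The symmetric motion from a collapsed state obeys $\cL R=\cT[R]$, so $R=G*\cT[R]\ge g(t)u$. Suppose first that $R\le1$ at all times, and put $\underline R=\liminf_{t\to\infty}R$. For every $t_0>0$, order preservation gives $\underline R\ge\cT[\inf_{t\ge t_0}R]$. Letting $t_0\to\infty$ shows that $\underline R$ is a barrier.

If $R_*$ exists, then $R\le R_*$ on $[0,t]$ implies $R\le g(t)R_*$ there. This leaves a gap of at least $[1-g(t)]u_-$, and the speeds are uniformly bounded, so $R\le R_*$ forever. Since $\underline R\ge R_*$, the motion converges to $R_*$.

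If no ring state exists, then $u_+>1/2$ and some radius exceeds $1$. The radii stay sorted, by the argument for \eref{eq:sorted} with $\partial_rJ\ge0$. So at some time $R(u_+)>1$ and $\dot R(u_+)>0$. By \eref{eq:half}, this ring obeys $\epsilon\ddot R+\dot R\ge u_+-1/2>0$ from then on, and it escapes.

\section{Existence and stability of two rings}\label{ap:binary}

Let $p_\alpha=N_\alpha/N$. If $u_2\le1/2$, then $R_*=(u_1,u_2)$. For $u_2<1/2$ all pairs are strictly in range, so this state is linearly stable. Assume from now on that $u_2>1/2$. We need two facts about $f$.

First, for $R\ge1/2$ set $\sin\psi=1/(2R)$. Then $f(R,R)=R(2\psi-\sin2\psi)/\pi$ and $df(R,R)/dR=-\mu_0(\psi)$, with
\begin{align}
\pi\mu_0(\psi)=\sin2\psi-2\psi+4\tan\psi\sin^2\psi.
\end{align}
Since $\mu_0(0)=0$ and $\pi\mu_0'=4\sin^2\psi+4\tan^2\psi$, the function $f(R,R)$ is decreasing and convex for $R\ge1/2$.

Second,
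\begin{align}
\partial_rf(r,s)<0\quad\text{for }s\le\tfrac12,\ \ 1-s<r\le1.\label{eq:fr}
\end{align}
In this range $c_r=(1-s^2\sin^2\vartheta)^{1/2}\ge\sqrt3/2$. By \eref{eq:Jr}, it suffices to show that $Q=\vartheta s\sin\vartheta\,(1+s\cos\vartheta/c_r)$ is below $\sqrt3/2$. For $\vartheta=\pi/2-y$ with $y\ge0$,
\begin{align}
Q\le\frac\pi4\Big(1-\frac{2y}\pi\Big)\Big(1+\frac y{\sqrt3}\Big)\le\frac\pi4.
\end{align}
For $\vartheta>\pi/2$, put $y=-\cos\vartheta$, so that $\vartheta\le\frac\pi2(1+y)$. Then
\begin{align}
Q&\le\frac\pi4(1+y)\Big(1-\frac y2\Big)\sqrt{1-y^2}\nonumber\\
&\le\frac\pi4e^{y/2-y^2}\le\frac\pi4e^{1/16}<\frac{\sqrt3}2.
\end{align}

Now let $R_*=(R_1,R_2)$, so that $1/2<R_2\le1$. If $R_1>1/2$, monotonicity in $s$ and \eref{eq:fr} give $u_2\le f(R_2,\frac12)\le f(\frac12,\frac12)=\frac12$, a contradiction. If $R_1\le1/2$ and $R_1+R_2>1$, decrease $R_2$ slightly. This raises the inward force on the outer ring and does not lower that on the inner one. It therefore produces a barrier below $R_*$, again a contradiction.

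Hence $R_1+R_2\le1$. It follows that $R_1=u_1$, $R_2\le1-u_1=\rho$, and
\begin{align}
u_2=F(R_2),\qquad F(R)=p_1R+p_2f(R,R).
\end{align}
The function $F$ is convex with $F(1/2)=1/2$. So a root exists if and only if $\rho>1/2$ and $F(\rho)\ge u_2$, which is \eref{eq:b3}. Convexity also gives $F'(R_2)>0$, that is, $\mu>\mu_0$. This is the radial stability test of Ref.~\cite{DB}.

Particle rings can also be unstable to noncircular modes~\cite{kolokolnikov}. For frozen orientations the forces derive from an energy, so linear stability follows if its second variation is positive apart from translations. Take $R_1+R_2<1$, and displacement fields $\bm\xi_1(\varphi)$ and $\bm\xi(\varphi)$ on the two rings with zero total mean. The second variation per particle is
\begin{align}
p_1\|\bm\xi_1\|^2+p_2\|\bm\xi\|^2-p_2^2B,
\end{align}
where $\|\cdot\|^2$ is the mean square over $\varphi$. The form $B$ collects the outer pairs beyond the cutoff and those exactly at it,
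\begin{align}
B={}&\frac1{2\pi}\int_{2\psi}^{\pi}d\varphi'\,\|\bm\xi(\cdot+\varphi')-\bm\xi\|^2\nonumber\\
&+\frac{\tan\psi}{\pi}\big\|\bm e\cdot[\bm\xi(\cdot+2\psi)-\bm\xi]\big\|^2.
\end{align}
Here $\bm e$ is the unit chord joining the pair, and $2\tan\psi/\pi$ is the density of pair distances at the cutoff. We must show that $B<(1+\mu)\|\bm\xi\|^2$.

The first term is diagonal in Fourier modes. It vanishes on constants and has eigenvalue $[\pi-2\psi+\sin(2l\psi)/l]/\pi$ on mode $l\ne0$, which is largest for $l=\pm1$. In the second term, the chord makes an angle $\psi$ with the tangent at both ends. Using $(y-y')^2\le2y^2+2y'^2$, its mean square is at most $4(\sin^2\psi\|\xi_r\|^2+\cos^2\psi\|\xi_t\|^2)$, where $\xi_r$ and $\xi_t$ are the radial and tangential components. Therefore
\begin{align}
\frac{B}{\|\bm\xi\|^2}-1\le
\begin{cases}
\mu_0(\psi),&\psi\ge\pi/4,\\
(3\sin2\psi-2\psi)/\pi,&\psi<\pi/4.
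\end{cases}
\end{align}
In the first case, $\mu>\mu_0$ gives stability. In the second, $\psi>\pi/6$, so the bound is below $3/\pi-1/3<0.63$. Also $1/\sqrt2<R_2<1$, so $f(R_2,R_2)<0.13$. The inequality $F(R_2)>1/2$ then forces $\mu>0.74$. Hence $R_*$ is linearly stable in both cases.

The radial test alone does not imply stability for other two-ring solutions. As $R_2\to1$, the tangential mode $\xi_t=\sin3\varphi$ has $B/\|\bm\xi\|^2-1\to17\sqrt3/(16\pi)-1/3>0.25$, while $\mu_0\to5\sqrt3/(6\pi)-1/3<0.13$. For $0.13<\mu<0.25$, such wide rings pass the radial test but are unstable to a threefold deformation.

\end{document}
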